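\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{thm}{section}

\newcommand{\Ss}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Minimal Penner dilatations via a determinant]{Minimal Penner dilatations on nonorientable~surfaces via a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liechti and Strenner that the minimal Penner dilatations of nonorientable closed surfaces have exactly two accumulation points.
Even and odd genus are treated together, by one determinant and the convexity of one function.
The proof gives an explicit equation for the minimum in every genus, and it confirms the value that Liechti and Strenner conjectured for the limit in odd genus.
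\end{abstract}
\maketitle

\section{Introduction}
Penner's construction~\cite{Pe} produces pseudo-Anosov mapping classes as products of Dehn twists, and expresses their dilatations as spectral radii of nonnegative matrices.
Write~$N_g$ for the connected sum of~$g\ge4$ projective planes, and~$\delta_P(N_g)$ for the least dilatation that the construction yields on~$N_g$.
The purpose of this article is to give an elementary proof of the following result.

\begin{thm}
\label{limits}
The sequences~$\delta_P(N_{2k})$ and~$\delta_P(N_{2k+1})$, $k\ge2$, are strictly decreasing, and
\begin{enumerate}
\item[(a)] $\lim_{k\to\infty}\delta_P(N_{2k})=3+2\sqrt2$,
\item[(b)] $\lim_{k\to\infty}\delta_P(N_{2k+1})>3+2\sqrt2$. More precisely, this limit is the largest real root of~$t^4-8t^3+13t^2-8t+1$.
\end{enumerate}
\end{thm}

The existence of the limits, statement~(a) and the inequality in~(b) form the main theorem of Liechti and Strenner~\cite[Theorem~1.1]{LS}.
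The exact value in~(b) is their Conjecture~1.3, of which we know no earlier proof.
We deduce Theorem~\ref{limits} from a formula that is valid in every genus.

\begin{thm}
\label{exact}
Write~$g=l+1+\eps$, with~$l\ge3$ odd and~$\eps\in\{0,1\}$.
Then~$\delta_P(N_g)=e^{2\sigma}$, where~$\sigma$ is the largest real number for which there is a~$\theta>0$ with
\begin{equation}
\label{system}
\sinh\sigma=\cosh\theta,\qquad
\cosh\sigma=\cosh l\theta-\eps\,\frac{\sinh l\theta}{2\sinh2\theta}.
\end{equation}
\end{thm}

For~$\eps=0$ one can eliminate~$\theta$, and this recovers~\cite[Theorem~1.2]{LS}.

\begin{cor}
\label{even}
Let~$k\ge2$. Then~$\delta_P(N_{2k})=z^{2k-1}$, where~$z$ is the largest real root of~$z^{2k-1}-z^k-z^{k-1}-1$.
\end{cor}

\subsection*{The minimising examples}
The minimum is attained by the mapping classes found in~\cite{LS}.
They twist once along each of~$l$ curves that intersect in the pattern of a cycle, and, if~$\eps=1$, along one more curve attached to this cycle.
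We describe them in Example~\ref{examples}.

\subsection*{Earlier work}
On orientable surfaces, the minimal Penner dilatations were determined by Liechti~\cite{Li}.
In the nonorientable case, Liechti and Strenner reduce the problem to the two families of intersection graphs just mentioned.
We follow their reduction, and reprove what we need of it in Sections~\ref{penner_section} and~\ref{minimal_section}.

The main work in~\cite{LS} is to compare dilatations within these families.
For cycles, this is done with conjugacy results of Shi and Pretzel, roots of mapping classes, and coverings.
For cycles with an extra vertex, twist orders are compared by skein calculations for Alexander polynomials of fibred links.
Different lengths are then compared by estimates on Perron--Frobenius eigenvectors, together with computer calculations.

\subsection*{A determinant for both parities}
We replace all of these arguments by the following observation.
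The characteristic polynomial of a product of Penner's matrices, each used once, is a determinant whose off-diagonal entries sit on the edges of the intersection graph.
For the two families, its expansion involves the order of twisting in only one term, and involves the length of the cycle through a convex function.

The determinant is the analogue of a classical formula for Coxeter transformations, see Coxeter~\cite{Cox} and Howlett~\cite{How}.
The Coxeter polynomials of a cycle, for all orders, can be found in Coleman~\cite{Col}.
For bipartite graphs, Coxeter transformations were applied to mapping classes of Penner type by Hironaka and Liechti~\cite{HL}.
None of these results is assumed below.
Apart from Penner's theorem and the classification of surfaces, we use only that the spectral radius of a nonnegative matrix is an eigenvalue and is a nondecreasing function of the entries.

\medskip
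\noindent
\textbf{Organisation.}
Section~\ref{penner_section} contains Penner's theorem and the topological input.
Section~\ref{cycle_section} computes and compares the dilatations of the two families.
The results stated above are proved in Section~\ref{minimal_section}.

\section{Penner's construction}
\label{penner_section}
Let~$c_1,\dots,c_n$, $n\ge2$, be two-sided simple closed curves on a closed connected surface, in general position and without bigons.
Choose thin annular neighbourhoods~$A_i$ of the~$c_i$, overlapping in one square for each intersection point.
Orient each~$A_i$, and let~$T_i$ be the right Dehn twist in~$A_i$.
The curves \emph{intersect inconsistently} if on every square the orientations of the two annuli are opposite.
They \emph{fill} if their complement is a union of discs.
When both conditions hold, we speak of a \emph{Penner system}.

The \emph{intersection graph} has the curves as vertices, and one edge for each intersection point.
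It is connected if the curves fill.
Let~$\Omega$ be its adjacency matrix, and let~$R_i$ have the same~$i$th row as~$\Omega$ and zeros elsewhere.

\begin{thm}[Penner~\cite{Pe}; see also~\cite{Fa,Str}]
\label{penner}
Given a Penner system, let~$\phi=T_{i_r}\cdots T_{i_1}$ be a product in which every~$T_i$ occurs.
Then~$\phi$ is pseudo-Anosov, and its dilatation~$\lambda(\phi)$ is the spectral radius of~$(I+R_{i_r})\cdots(I+R_{i_1})$.
\end{thm}

By definition,~$\delta_P(N_g)$ is the least~$\lambda(\phi)$ over all such products on~$N_g$.

An \emph{ordered graph} is a finite graph~$\Gamma$ without loops, possibly with multiple edges, whose vertices are numbered~$1,\dots,n$.
Subgraphs need not be induced, and they inherit the order.
We form the matrices~$R_i$ from the adjacency matrix of~$\Gamma$ as above, and put
$$M_\Gamma=(I+R_n)\cdots(I+R_1).$$
Since~$M_\Gamma\ge I$ entrywise, its spectral radius can be written as~$e^{2\sigma(\Gamma)}$ with~$\sigma(\Gamma)\ge0$.

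\begin{lem}
\label{monotone}
If~$\Gamma'$ is a subgraph of an ordered graph~$\Gamma$, then~$\sigma(\Gamma)\ge\sigma(\Gamma')$.
If~$\phi$ is as in Theorem~\ref{penner}, then~$\lambda(\phi)\ge e^{2\sigma(\Gamma)}$ for some order on its intersection graph~$\Gamma$.
\end{lem}

\begin{proof}
Deleting the edges outside~$\Gamma'$ does not increase any entry of~$M_\Gamma$, and turns it into the direct sum of~$M_{\Gamma'}$ and an identity matrix.
For the second claim, discard all but one occurrence of each factor~$I+R_i$ in Theorem~\ref{penner}.
As~$I+R_i\ge I$, no entry of the product increases.
\end{proof}

\subsection{Nonorientable surfaces}
For odd~$l\ge3$, let~$C_{l,0}$ be the cycle of length~$l$.
Let~$C_{l,1}$ be the \emph{enriched cycle}, obtained by joining one new vertex to one vertex of~$C_{l,0}$.
All edges of these graphs are simple.
The next two lemmas correspond to~\cite[Section~2]{LS}.

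\begin{lem}
\label{bipartite}
A surface carrying a Penner system is orientable if and only if the intersection graph is bipartite.
\end{lem}

\begin{proof}
To orient~$\bigcup A_i$ is to keep or reverse the orientation of each~$A_i$, with opposite choices for any two annuli that meet.
This is possible exactly when the graph is bipartite.
Capping off the boundary with discs does not affect orientability.
\end{proof}

\begin{lem}
\label{boundary}
If curves intersect inconsistently with intersection graph~$C_{l,\eps}$, then the union~$W$ of their annuli has connected boundary, and~$\chi(W)=-l-\eps$.
\end{lem}

\begin{proof}
The annuli overlap in~$l+\eps$ disjoint squares, which gives~$\chi(W)$.

Suppose that~$\eps=0$, and number the annuli cyclically, with indices modulo~$l$.
Identify~$Q_i=A_i\cap A_{i+1}$ with the standard square so that~$c_i$ is horizontal,~$c_{i+1}$ is vertical, and the orientation of~$A_i$ is the standard one.
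Removing~$Q_{i-1}$ and~$Q_i$ from~$A_i$ leaves two strips.
Their four long sides join the corners of~$Q_{i-1}$ to the corners of~$Q_i$, and~$\partial W$ is the union of these sides over all~$i$.

The resulting bijection of corners is induced by a reflection~$(w,s)\mapsto(\bar w,s)$ of~$A_i\cong\Ss^1\times[0,1]$ that exchanges the two squares.
This reflection reverses the orientation of~$A_i$, and the standard orientation of~$Q_{i-1}$ is opposite to that of~$A_i$.
So the map~$Q_{i-1}\to Q_i$ preserves the standard orientations.
It preserves~$c_i$, so it takes the vertical axis to the horizontal one.
It therefore acts on the corners as a rotation by~$\pm\pi/2$.
A product of an odd number of such rotations is again a rotation by~$\pm\pi/2$, which permutes the four corners cyclically.
Hence~$\partial W$ is a single circle, and it can be oriented so that every long side runs from~$Q_{i-1}$ to~$Q_i$.

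Now attach a further annulus across one of the strips.
This removes an interval from each long side of the strip, and leaves two oriented arcs of the old boundary.
As the two long sides run in the same direction, the boundary of the new annulus joins the two initial points of these arcs to each other, and likewise the two terminal points.
The result is again a single circle.
\end{proof}

\section{Dilatations of cycles and enriched cycles}
\label{cycle_section}
In this section we prove three propositions on the numbers~$\sigma(C_{l,\eps})$.
Given an order on~$C_{l,\eps}$, walk once around the cycle, and let~$d$ be the number of steps to a later vertex minus the number of steps to an earlier one.
Following~\cite{LS}, we call~$d$ the \emph{flow difference}.
It is defined up to sign, and it is odd because~$l$ is odd.

\begin{prop}
\label{formula}
For every order with~$d=\pm1$, the number~$\sigma(C_{l,\eps})$ is the largest~$\sigma$ for which~\eqref{system} has a solution~$\theta>0$.
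\end{prop}

We denote this solution of~\eqref{system} by~$(\sigma_{l,\eps},\theta_{l,\eps})$.

\begin{prop}
\label{compare}
Let~$l\ge3$ be odd and let~$\eps\in\{0,1\}$.
\begin{enumerate}
\item[(a)] If~$3\le m\le l$ is odd, then~$\sigma(C_{m,\eps})\ge\sigma_{l,\eps}$ for every order on~$C_{m,\eps}$. The inequality is strict if~$m<l$.
\item[(b)] If an ordered graph~$\Gamma$ contains an odd cycle with one edge doubled, then~$\sigma(\Gamma)>\sigma_{l,\eps}$.
\end{enumerate}
\end{prop}

\begin{prop}
\label{thetalimit}
As~$l\to\infty$, we have~$2\sinh2\theta_{l,\eps}\to\eps$.
\end{prop}

\subsection{A determinant formula}
Split the adjacency matrix of an ordered graph~$\Gamma$ as~$\Omega=L+U$, with~$L$ strictly lower and~$U$ strictly upper triangular.
For real~$\sigma$, set
$$x=2\sinh\sigma,\qquad F_\Gamma(\sigma)=\det\left(xI-e^{\sigma}L-e^{-\sigma}U\right).$$

\begin{lem}
\label{determinant}
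The largest real zero of~$F_\Gamma$ is~$\sigma(\Gamma)$.
If~$F_\Gamma(\sigma)<0$, then~$\sigma(\Gamma)>\sigma$.
\end{lem}

\begin{proof}
The factor~$I+R_i$ changes only the~$i$th coordinate of a vector.
So~$y'=M_\Gamma y$ satisfies
$$y_i'=y_i+\sum_{j<i}\Omega_{ij}y_j'+\sum_{j>i}\Omega_{ij}y_j,$$
that is,~$(I-L)M_\Gamma=I+U$.
Since~$\det(I-L)=1$, we obtain for~$t=e^{2\sigma}$
$$\det(tI-M_\Gamma)=\det\big((t-1)I-tL-U\big)=e^{n\sigma}F_\Gamma(\sigma).$$
The left side is a monic polynomial in~$t$ whose largest real root is~$e^{2\sigma(\Gamma)}$.
\end{proof}

We expand~$F_\Gamma$ as a sum over permutations, in which only those that send each vertex to itself or to a neighbour contribute.
A fixed point gives a factor~$x$.
A transposition~$(ij)$ gives a factor~$-\Omega_{ij}^2$, whatever the order.
A longer cycle gives minus the product of the entries of~$e^\sigma L+e^{-\sigma}U$ along it.

For a simple path with~$j$ vertices, the determinant~$p_j$ therefore satisfies~$p_0=1$, $p_1=x$ and~$p_j=xp_{j-1}-p_{j-2}$.
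For the cycle, fix one edge.
The permutations that do not use it contribute~$p_l$, those that transpose its ends contribute~$-p_{l-2}$, and the two rotations contribute~$-e^{d\sigma}-e^{-d\sigma}$.
In the enriched cycle, the extra vertex is either fixed or transposed with its neighbour. Thus
\begin{equation}
\label{expansion}
F_{C_{l,0}}=p_l-p_{l-2}-2\cosh d\sigma,\qquad F_{C_{l,1}}=xF_{C_{l,0}}-p_{l-1}.
\end{equation}

When~$x>2$, define~$\theta>0$ by~$\cosh\theta=\sinh\sigma$, so that~$x=2\cosh\theta$.
The recursion gives~$p_j=\sinh((j+1)\theta)/\sinh\theta$, and hence~$p_l-p_{l-2}=2\cosh l\theta$.
Using~$x\sinh\theta=\sinh2\theta$, we can write both formulas in~\eqref{expansion} as
\begin{equation}
\label{key}
F_{C_{l,\eps}}(\sigma)=2x^\eps\big(h(l)-\cosh d\sigma\big),
\end{equation}
where
$$h(u)=\cosh u\theta-a\sinh u\theta=\frac{1-a}{2}\,e^{u\theta}+\frac{1+a}{2}\,e^{-u\theta},\qquad a=\frac{\eps}{2\sinh2\theta}.$$

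\begin{proof}[Proof of Proposition~\ref{formula}]
As~$\theta\to0$, we have~$h(l)\to1-\eps l/4\le1$, while~$\cosh\sigma\to\sqrt2$.
So~\eqref{key} is negative for small~$\theta$.
By Lemma~\ref{determinant},~$\sigma(C_{l,\eps})$ lies in the range~$x>2$, and it is the largest solution there of~$h(l)=\cosh\sigma$.
\end{proof}

\subsection{Comparing dilatations}

\begin{proof}[Proof of Proposition~\ref{compare}]
(a) Evaluate everything at~$\sigma=\sigma_{l,\eps}$, so that
$$h(l)=\cosh\sigma>1=h(0).$$
We must have~$a<1$, since otherwise~$h(l)\le e^{-l\theta}<1$.
Then~$h$ is a positive combination of exponentials, so it is a convex function of~$u$.
Consequently~$h(m)\le h(l)$, with strict inequality if~$m<l$.
The flow difference~$d$ of~$C_{m,\eps}$ is odd, and therefore
$$h(m)\le h(l)=\cosh\sigma\le\cosh d\sigma.$$
By~\eqref{key}, this says that~$F_{C_{m,\eps}}(\sigma)\le0$, with strict inequality if~$m<l$.
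Now apply Lemma~\ref{determinant}.

(b) By~(a) and Lemma~\ref{monotone}, we have~$\sigma_{l,\eps}\le\sigma_{3,\eps}\le\sigma_{3,1}$.
So it suffices to compare~$\sigma(\Gamma)$ with~$\sigma=\sigma_{3,1}$.
The doubled edge and its two neighbours on the cycle form a path or a triangle with edge multiplicities~$1,2,1$.
An ordered triangle has~$d=\pm1$, so the determinant of this subgraph is
$$x^4-6x^2+1\qquad\text{or}\qquad x^3-6x-4\cosh\sigma,$$
respectively.
At~$\sigma=\sigma_{3,1}$, formula~\eqref{expansion} gives~$x^4-4x^2+1=2x\cosh\sigma$.
Moreover~$\sinh\sigma>1$, so~$\cosh\sigma<\sinh\sigma+1<x$. It follows that
$$x^4-6x^2+1=2x(\cosh\sigma-x)<0.$$
In particular~$x^2<6$, so the second determinant is negative too.
Lemmas~\ref{determinant} and~\ref{monotone} finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thetalimit}]
At~$\sigma=\sigma_{l,\eps}$, we have just seen that~$a<1$, and that~$h(l)=\cosh\sigma\le\cosh\sigma_{3,1}$.
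Dropping the second exponential in~$h(l)$ gives
$$0<1-a\le2\cosh(\sigma_{3,1})\,e^{-l\theta_{l,\eps}}.$$
If~$\eps=0$, then~$a=0$, so~$l\theta_{l,0}$ is bounded and~$\theta_{l,0}\to0$.
If~$\eps=1$, then~$a<1$ means that~$2\sinh2\theta_{l,1}>1$.
So~$\theta_{l,1}$ is bounded away from zero, the right side tends to zero, and~$a\to1$.
\end{proof}

\section{Minimal dilatations in even and odd genus}
\label{minimal_section}
In this section we fix~$g=l+1+\eps$ as in Theorem~\ref{exact}, and show that~$\delta_P(N_g)=e^{2\sigma_{l,\eps}}$.
We begin with the examples from~\cite{LS}.

\begin{ex}
\label{examples}
Take one oriented annulus for each vertex of~$C_{l,\eps}$.
For each edge, glue the two annuli crosswise along a square by an orientation-reversing map, using disjoint squares for different edges.
By Lemma~\ref{boundary}, attaching one disc gives a closed surface of Euler characteristic~$1-l-\eps=2-g$.
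The core curves fill it and intersect inconsistently.
They form no bigons, because any two meet at most once.
By Lemma~\ref{bipartite}, the surface is~$N_g$.

Let~$c_1,\dots,c_l$ be the curves of the cycle, in cyclic order.
Define~$\psi_g$ by twisting along~$c_1,c_3,\dots,c_l$, then along~$c_2,c_4,\dots,c_{l-1}$, and finally along the extra curve if~$\eps=1$.
The contributions of the~$l-1$ steps from~$c_1$ to~$c_l$ to the flow difference cancel in pairs, so~$d=\pm1$.
By Theorem~\ref{penner} and Proposition~\ref{formula}, we have~$\lambda(\psi_g)=e^{2\sigma_{l,\eps}}$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{exact}]
By Example~\ref{examples} and Lemma~\ref{monotone}, it remains to show that~$\sigma(\Gamma)\ge\sigma_{l,\eps}$ whenever~$\Gamma$ is the intersection graph of a Penner system on~$N_g$, with any order.
By Lemma~\ref{bipartite},~$\Gamma$ contains an odd cycle.
Choose a shortest one, of length~$m$.
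It has no chord, since a chord would split it into two shorter cycles, one of them odd.
If one of its edges is multiple in~$\Gamma$, we are done by Proposition~\ref{compare}(b).

Otherwise, the curves of this cycle have intersection graph exactly~$C_{m,0}$.
By Lemma~\ref{boundary}, the union~$W$ of their annuli has connected boundary and~$\chi(W)=-m$.
The closure of~$N_g\setminus W$ is then a connected surface with boundary, so its Euler characteristic is at most~$1$.
Hence~$2-g\le1-m$, that is,~$m\le l+\eps$.
As~$m$ and~$l$ are odd, we get~$m\le l$.

If these~$m$ curves are the whole system, then the complement of~$W$ is a disc, and~$g=m+1$ is even.
So for odd~$g$ the connected graph~$\Gamma$ has further vertices, and one of them is adjacent to the cycle.
Thus~$\Gamma$ contains~$C_{m,\eps}$ for either parity of~$g$.
Lemma~\ref{monotone} and Proposition~\ref{compare}(a) give~$\sigma(\Gamma)\ge\sigma(C_{m,\eps})\ge\sigma_{l,\eps}$.
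\end{proof}

\begin{proof}[Proof of Corollary~\ref{even}]
Here~$\eps=0$ and~$l=2k-1$, so~\eqref{system} reduces to~$\theta=\sigma/l$ and~$\sinh\sigma=\cosh(\sigma/l)$.
Multiplying the last equation by~$2e^\sigma$ and setting~$z=e^{2\sigma/l}$ turns it into~$z^{2k-1}-1=z^k+z^{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limits}]
Both sequences are strictly decreasing by Theorem~\ref{exact} and Proposition~\ref{compare}(a).
For~$t=\delta_P(N_g)$, the first equation in~\eqref{system} gives
$$t+t^{-1}=2+4\sinh^2\sigma_{l,\eps}=2+4\cosh^2\theta_{l,\eps}=4+2\cosh2\theta_{l,\eps}.$$
By Proposition~\ref{thetalimit}, the right side tends to~$4+\sqrt{4+\eps}$.
So the limit in even genus is the solution~$t>1$ of~$t+t^{-1}=6$, which is~$3+2\sqrt2$.
The limit in odd genus is the solution~$t>1$ of~$t+t^{-1}=4+\sqrt5$, and it is larger because~$4+\sqrt5>6$.
It is the largest real root of
$$t^2\left((t+t^{-1}-4)^2-5\right)=t^4-8t^3+13t^2-8t+1,$$
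as claimed.
\end{proof}

\begin{remark}
Liechti and Strenner observed that the coefficients of this polynomial are Fibonacci numbers, which suggested a connection with the golden ratio.
Indeed, the limiting equation~$2\sinh2\theta=1$ says exactly that~$e^{2\theta}$ is the golden ratio.
The corresponding value of~$x=2\cosh\theta$ is~$\sqrt{2+\sqrt5}$, the constant that appears in Hoffman's work on limit points of spectral radii of graphs~\cite{Hof}.
\end{remark}

\end{document}
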